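\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\x{\xi}
\def\p{\partial}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}

\begin{document}
\title{\textbf{Asymptotically optimal constants in the Choi--Rafi formula}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Choi--Rafi formula compares the logarithm of the intersection number of two curves with the sum of their subsurface projection distances above a cut--off $k$. We determine the constants of this formula asymptotically, in both directions. On a surface of complexity $\x$, and for $k\geq 1000$, the best constant in the upper bound on the intersection number lies between $(k-18)^{\x}(\log k-1)$ and $k^{\x}(\log k+22)$. The best constant in the lower bound lies between $\x$ and $(1+22/\log k)\,\x$. The previous constants, due to Watanabe, are superexponential and exponential in $\x$ respectively.
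\end{abstract}

\section{Introduction}

Let $S=S_{g,n}$ be a compact, connected, orientable surface of genus $g$ with $n$ boundary components, whose complexity $\x(S)=3g+n-3$ is at least $1$. We use the following conventions.
\begin{itemize}
\item A curve is the isotopy class of an essential, non--peripheral simple closed curve. Two curves \emph{cross} if their geometric intersection number $i(x,y)$ is positive.
\item Logarithms are in base $2$, and $\log 0=0$.
\end{itemize}
The curves of $S$ are the vertices of the curve graph $C(S)$. Distinct curves are adjacent if they are disjoint when $\x(S)>1$, if they meet once when $S=S_{1,1}$, and if they meet twice when $S=S_{0,4}$. We write $d_S$ for the graph metric. The oldest comparison between $d_S$ and $i$ goes back to Lickorish and Hempel; see also \cite[Lemma 1.21]{SCH}.

\begin{lemma}[\cite{HEM},\cite{LIC}]\label{hempel}
For $x,y\in C(S)$ we have $d_S(x,y)\leq 2\log i(x,y)+2$.
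\end{lemma}

To reverse this inequality, one has to include the projection distances $d_Z(x,y)$ in all subsurfaces $Z$.

\begin{definition}
Put $[d]_k=d$ if $d>k$ and $[d]_k=0$ otherwise. For $x,y\in C(S)$, put
$$\Sigma_k(x,y)=\sum_{Z\subseteq S}[d_Z(x,y)]_k+\sum_{A\subseteq S}\log[d_A(x,y)]_k.$$
In such sums, $Z$ runs over the non--annular subsurfaces, including $S$, and $A$ runs over the annuli.
\end{definition}

Choi--Rafi \cite{CR} proved that, for markings and a suitable $k$, the quantities $\log i$ and $\Sigma_k$ agree up to multiplicative and additive constants. The version for curves is in \cite{W2}. These constants are not explicit. Watanabe \cite[Question 1.3]{W3} asked what they are and how they depend on the surface, and he obtained the following bounds.

\begin{theorem}[\cite{W1},\cite{W3}]\label{old}
Suppose $\x=\x(S)>1$ and let $x,y\in C(S)$.
\begin{itemize}
\item For $k>0$, we have $\log i(x,y)\leq V\cdot\Sigma_k(x,y)+V$, where $V=\big(200^2|\chi(S)|(k+200\x)\big)^{\x+2}$.
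\item For $k\geq28$, we have $\Sigma_k(x,y)\leq U\cdot\log i(x,y)+2$, where $U=O(\x4^{\x})$.
\end{itemize}
\end{theorem}

For $\x(S)=1$, he showed in \cite{W1} that $V=k^3$ works when $k\geq200$. The first inequality is used in the algorithms of \cite{W1} and \cite{ABG}. For the related Masur--Minsky distance formula in the mapping class group, Aougab--Taylor--Webb \cite{ATW} bounded the constants from below exponentially and from above factorially in $|\chi(S)|$.

Our main theorem improves the first inequality and gives each subsurface its own weight.

\begin{theorem}\label{upper}
Let $x,y\in C(S)$. For all $k\geq1000$,
$$\log i(x,y)\leq(\log k+22)\bigg(k^{\x(S)}+\sum_{Z\subseteq S}k^{\x(Z)-1}[d_Z(x,y)]_k\bigg)+\sum_{A\subseteq S}\log[d_A(x,y)]_k.$$
\end{theorem}

Lowering the cut--off only increases $\Sigma_k$. Hence, for every $k>0$, one can take $V=K^{\x(S)}(\log K+22)$ in Theorem \ref{old}, where $K=\max\{k,1000\}$.

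Next we show that this bound is asymptotically attained on every surface.

\begin{theorem}\label{examples}
Let $D\geq k\geq300$ be integers. There are $x,y\in C(S)$ such that $d_S(x,y)\leq D$, $d_Z(x,y)\leq k$ for every proper subsurface $Z$ (annular or not), and
$$\log i(x,y)\geq(D-3)(k-18)^{\x(S)-1}(\log k-1).$$
\end{theorem}

Taking $D=k$ gives $\Sigma_k(x,y)=0$, which bounds the additive constant from below. Applying the theorem inside a subsurface $Z$ and letting $D\to\infty$ does the same for the weight of $Z$. So, as $k\to\infty$, none of the coefficients in Theorem \ref{upper} can be lowered by a constant factor; see \S\ref{coefficients}.

Lastly, we replace the exponential constant $U$ by a linear one.

\begin{theorem}\label{lower}
Let $x,y\in C(S)$. We have
\begin{itemize}
\item $\Sigma_k(x,y)\leq16\,\x(S)\cdot\log i(x,y)$ for all $k\geq28$.
\item $\Sigma_k(x,y)\leq\big(1+\frac{22}{\log k}\big)\x(S)\cdot\log i(x,y)$ for all $k\geq1000$.
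\end{itemize}
For no $k$ does such an inequality hold with a multiplicative constant smaller than $\x(S)$, even if an additive constant is allowed.
\end{theorem}

\begin{corollary}
Let $k\geq1000$ be an integer and $\x=\x(S)$. Let $V^*$ and $U^*$ be the least constants for which the two inequalities of Theorem \ref{old} hold for all $x,y\in C(S)$. Then
$$(k-18)^{\x}(\log k-1)\leq V^*\leq k^{\x}(\log k+22),\qquad\x\leq U^*\leq\Big(1+\frac{22}{\log k}\Big)\x.$$
In particular, on every surface, $V^*\sim k^{\x}\log k$ and $U^*\to\x$ as $k\to\infty$.
\end{corollary}

For a fixed $k$ we do not locate the exponential growth rate of $V^*$ more precisely than between $k-18$ and $k$, and we give no examples for $k<300$.

The proof of Theorem \ref{upper} starts as in \cite{W1}: we follow intersection numbers with $y$ along a tight geodesic and induct on the complexity. In \cite{W1}, each level of the induction raises the cut--off and costs a factor proportional to $|\chi(S)|$. We avoid both losses by attaching to each subsurface an interval of real numbers which depends only on the original pair $x,y$. The error made at each level is then an instance of the theorem itself, with the fixed cut--off $206$.

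Theorem \ref{lower} uses Behrstock's inequality together with twisting and surgery estimates, as does \cite{W3}. In place of the coloring of the curve graph used there, we count the subsurfaces that are active at a given time. The intervals in both proofs are combinatorial analogues of the intervals which Rafi \cite{RAF} attaches to subsurfaces along a Teichm\"uller geodesic.

\section{Background}

\subsection{Subsurface projections}

Fix a hyperbolic metric on $S$ with geodesic boundary, and represent curves by geodesics. A \emph{multicurve} is a set of pairwise disjoint curves. A \emph{non--annular subsurface} is a component $Z$ of the complement of a possibly empty multicurve, with $\x(Z)\geq1$. We let $\p Z$ be the set of curves of $S$ in its frontier, and $m_Z(y)$ the number of components of $y\cap Z$.

We identify an \emph{annulus} with its core $v$, and set $\p v=v$. It is a proper subsurface of $W$ if $v\in C(W)$, and it counts as disjoint from $W$ if $v\in\p W$.

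The projections are those of \cite{MM2}. Suppose $Z$ is non--annular. If $y\in C(Z)$, then $\pi_Z(y)=\{y\}$. If $\beta$ is an arc of $y\cap Z$, then a regular neighborhood of $\beta$ and of the boundary components it meets is a pair of pants, and $\pi_Z(\beta)$ consists of those of its boundary components which are curves of $Z$. The set $\pi_Z(y)$ is the union of the $\pi_Z(\beta)$. There are at most $3|\chi(Z)|$ isotopy classes of disjoint essential arcs, so
\begin{equation}\label{size}
|\pi_Z(y)|\leq6|\chi(Z)|\leq6(\x(Z)+1).
\end{equation}
For an annulus $v$, the set $\pi_v(y)$ consists of the lifts of $y$ which cross the core of the compactified annular cover. The distance between two distinct such arcs is $1$ plus their intersection number rel endpoints.

A multicurve \emph{cuts} $Z$ if its projection is nonempty. If $\mu$ and $\nu$ both cut $Z$, then $d_Z(\mu,\nu)$ is the diameter of $\pi_Z(\mu)\cup\pi_Z(\nu)$; otherwise we set $d_Z(\mu,\nu)=0$. Two subsurfaces \emph{overlap} if they are neither nested nor disjoint, or equivalently if the boundary of each cuts the other. We write $T_v$ for the Dehn twist along $v$.

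The next three results are the ones we quote. The constants in the first are generous versions of those in \cite[\S2.3, \S2.4]{MM2}.

\begin{lemma}[\cite{MM2}]\label{basic}
A multicurve, or a collection of disjoint arcs and curves in $Z$, has projection of diameter at most $3$ in $C(Z)$, and at most $1$ if $Z$ is an annulus. If $c$ and $c'$ cross $v$, then $\big|d_v(c,T_v^ec)-|e|\big|\leq5$ for all $e\in\mathbb{Z}$, and $d_v(c,T_v^ec')\leq10$ for some $e\in\mathbb{Z}$.
\end{lemma}

\begin{theorem}[Bounded Geodesic Image Theorem, \cite{MM2},\cite{WEB}]\label{BGIT}
Let $W$ be non--annular and $Z\subsetneq W$. If every vertex of a geodesic from $a$ to $b$ in $C(W)$ cuts $Z$, then $d_Z(a,b)\leq200$.
\end{theorem}

\begin{theorem}[Behrstock's inequality, \cite{BEH}]\label{BI}
Suppose $Y$ and $Z$ overlap. If $x$ is a curve with $d_Y(x,\p Z)\geq10$, then $x$ cuts $Z$ and $d_Z(x,\p Y)\leq4$.
\end{theorem}

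The constants in Theorem \ref{BI} are Leininger's \cite[Lemma 2.13]{MAN}; that $x$ cuts $Z$ follows from Lemma \ref{basic}. We need a standard consequence, of the kind used in \cite{CLM}.

\begin{lemma}\label{chain}
Let $Y_1,\dots,Y_L$ be subsurfaces such that consecutive ones overlap. Let $x,y$ be curves, and write $\p Y_0=x$ and $\p Y_{L+1}=y$. Suppose $d_{Y_t}(\p Y_{t-1},\p Y_{t+1})\geq14$ for $1\leq t\leq L$. Then $x$ and $y$ cut every $Y_t$, and
$$d_{Y_t}(x,\p Y_{t-1})\leq4,\qquad d_{Y_t}(\p Y_{t+1},y)\leq4.$$
\end{lemma}
\begin{proof}
The claim about $x$ is clear for $t=1$. If it holds for $t<L$, then $d_{Y_t}(x,\p Y_{t+1})\geq10$, and Theorem \ref{BI} gives it for $t+1$. The claim about $y$ is symmetric.
\end{proof}

\subsection{Tight geodesics}

We only need the tightening procedure of \cite{MM2} one vertex at a time.

\begin{lemma}\label{tight}
Suppose $\x(W)>1$ and $a,b\in C(W)$. There is a geodesic $a=v_0,\dots,v_\ell=b$ in $C(W)$ with the following property. If $Z\subsetneq W$ is cut by $v_{r-1}$ but not by $v_r$, then $a$ cuts $Z$ and $d_Z(a,v_{r-1})\leq200$.
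\end{lemma}
\begin{proof}
We choose the vertices backwards, starting from $b$. For $r=1$ there is nothing to prove. Given $v_r$ with $r\geq2$, take a geodesic $a=u_0,\dots,u_r=v_r$. Let $v_{r-1}$ be a curve of $W$ in the boundary of a regular neighborhood of $u_{r-2}\cup v_r$. Then $u_0,\dots,u_{r-2},v_{r-1},v_r$ is again a geodesic.

Let $Z$ be as in the statement. If $u_{r-2}$ did not cut $Z$, then neither would $v_{r-1}$. For $j\leq r-3$, the curves $u_j$ and $v_r$ fill $W$, so $u_j$ cuts $Z$. Now apply Theorem \ref{BGIT} to $u_0,\dots,u_{r-2},v_{r-1}$.
\end{proof}

\subsection{Intersections of arcs and curves}

\begin{lemma}\label{arcs}
Let $W$ be non--annular, let $\beta$ be a component of $y\cap W$, and let $b\in\pi_W(\beta)$.
\begin{enumerate}
\item We have $i(b,y)\leq2m_W(y)$, and $i(b,c)\leq2|\beta\cap c|$ for $c\in C(W)$. For any $c\in C(S)$ we have $i(b,c)\leq2i(y,c)+2\max_{v\in\p W}i(v,c)$.
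\item A curve of $W$ which crosses $y$ crosses some curve of $\pi_W(y)$.
\item If $b$ cuts $Z\subseteq W$, then $y$ cuts $Z$ and $d_Z(b,y)\leq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\beta$ is an arc. The curve $b$ runs at most twice along $\beta$, and at most once along each of the one or two boundary components that $\beta$ meets. This gives (1).

A curve of $W$ crossing no curve of $\pi_W(\beta)$ can be isotoped off the pair of pants around $\beta$. This gives (2).

For (3), if $\beta$ misses $Z$ then so does $b$. Otherwise the disjoint geodesics $\beta$ and $b$ give disjoint arcs or curves in $Z$, and we apply Lemma \ref{basic} twice. When $Z$ is an annulus, we use that a lift of $y$ never returns to a lift of $W$ after leaving it.
\end{proof}

For a set of curves $\A$ we write $i(\A,y)=\sum_{a\in\A}i(a,y)$. The next lemma is a variant of the usual product bound for a filling system of curves.

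\begin{lemma}\label{product}
Let $\A\subset C(W)$ be finite and let $c\in C(W)$. Suppose every curve of $W$ which crosses $c$ also crosses a curve of $\A$. Then, for all $y\in C(S)$,
$$i(c,y)\leq2\max\{1,i(\A,c)\}\cdot i(\A,y).$$
\end{lemma}
\begin{proof}
We may assume $c\notin\A$. Put all the curves in pairwise minimal position, without triple points. Let $\Gamma$ be the union of $\A$, and let $F$ be a regular neighborhood of $\Gamma$ with its complementary disks filled in.

By hypothesis, $c$ has intersection number zero with $\p F$. So it can be isotoped off $\p F$ by removing bigons. These bigons miss $\Gamma$, because $c$ is in minimal position with $\A$. If $c$ then lies outside $F$, it is parallel to $\p F$, again by hypothesis. Thus we may assume $c\subset F$.

The components of $F-\Gamma$ are disks and collars of $\p F$. Each has a boundary walk in $\Gamma$ which passes along any edge at most twice. If $c$ misses $\Gamma$, it is homotopic to such a walk. Otherwise, each of the $i(\A,c)$ arcs of $c-\Gamma$ is homotopic rel endpoints to a part of such a walk. Each walk meets $y$ at most $2i(\A,y)$ times, and the inequality follows.
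\end{proof}

The following twisting inequality appears in \cite{W3}, where it is deduced from \cite{ABG}. We include a direct proof.

\begin{lemma}\label{twist}
If $x$ and $y$ cross $v$, then $i(x,y)\geq(d_v(x,y)-5)\cdot i(x,v)\cdot i(v,y)$.
\end{lemma}
\begin{proof}
Assume $d=d_v(x,y)>5$. In the annular cover, each of the $i(x,v)$ arcs of $\pi_v(x)$ meets each of the $i(v,y)$ arcs of $\pi_v(y)$ at least $d-3$ times. Discard the first and the last intersection point of each pair. It is enough to show that the remaining points have distinct images in $S$.

Lift such a point to the universal cover. It is the intersection of lifts $\tilde x$ and $\tilde y$ which cross a lift $\tilde v$. Moreover $\tilde x$ crosses both $\tau^{-1}\tilde y$ and $\tau\tilde y$, where $\tau$ generates the stabilizer of $\tilde v$. If another remaining point had the same image in $S$, then a second lift $\tilde v'$ would cross both $\tilde x$ and $\tilde y$. The side of $\tilde v'$ not containing $\tilde v$ is disjoint from its translates under $\tau^{\pm1}$, and it contains an end of $\tilde x$ and an end of $\tilde y$. So that end of $\tilde x$ lies between $\tau^{-1}\tilde y$ and $\tau\tilde y$. Then $\tilde x$ cannot cross both, a contradiction.
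\end{proof}

We also need the surgery behind Lemma \ref{hempel}, carried out inside a subsurface.

\begin{lemma}\label{surgery}
Let $Z$ be non--annular. Suppose $c\in C(Z)$ meets some component of $y\cap Z$ at least three times. Then there is $c'\in C(Z)$ with $d_Z(c,c')\leq\min\{2,\x(Z)\}$ and $i(c',y)\leq i(c,y)/2$.
\end{lemma}
\begin{proof}
Let $p_1,p_2,p_3$ be consecutive points of $c$ along that component.

\underline{If two consecutive points have the same sign}: Close up the segment of $y$ between them by either arc of $c$. After a perturbation, the two resulting curves meet $y$ at most $(i(c,y)-2)+2$ times in total. Each meets $c$ once, so it is a curve of $Z$ and fills a one--holed torus with $c$.

\underline{If the signs alternate}: The segments $p_1p_2$ and $p_2p_3$ of $y$ return to opposite sides of $c$. Let $c_{12},c_{23},c_{31}$ be the arcs into which the three points divide $c$. One curve is the union of the two segments and $c_{31}$. A second curve joins the ends $p_1,p_2$ of the first segment to the ends $p_2,p_3$ of the second, along $c_{12}$ and $c_{23}$ respectively. After a perturbation, these curves meet $y$ at most $(i(c,y)-3)+1+2$ times in total. Each meets $c$ twice, with opposite signs and without bigons. So it is a curve of $Z$ and fills a four--holed sphere with $c$.

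In both cases let $c'$ be the curve which meets $y$ less often. The subsurface filled by $c$ and $c'$ is either $Z$, and then they are adjacent, or it has a boundary component in $C(Z)$, and then $\x(Z)\geq2$ and $d_Z(c,c')\leq2$.
\end{proof}

\section{Twisting in a Farey graph}

In this section $\x(W)=1$. Thus $C(W)$ is the Farey graph on the slopes $\mathbb{Q}\cup\{\infty\}$, and any two distinct curves of $W$ cross. The first lemma adapts \cite[Theorem 3.4]{W1} to curves which need not lie in $W$.

\begin{lemma}\label{farey}
Let $v,v'$ be adjacent in $C(W)$, and let $y\in C(S)$ cut $W$. Then
$$i(v',y)\leq(2d_v(v',y)+423)\cdot i(v,y)+2m_W(y).$$
\end{lemma}
\begin{proof}
Take $v=\infty$ and $v'=0$. Let $\beta$ be a component of $y\cap W$, and let $b$ be the slope of the curve $\pi_W(\beta)$. If $b=\infty$, then $|v'\cap\beta|\leq2$. Otherwise $|v'\cap\beta|=|b|\cdot|v\cap\beta|$, so it is enough to bound $|b|$.

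The twist $T_v$ translates slopes by $\pm1$ or $\pm2$. Choose $e$ with $|T_v^e(0)-b|\leq1$; then $|b|\leq2|e|+1$. Either $b$ is an integer, or it is separated from $\infty$ by an edge joining $T_v^e(0)$ to a neighboring integer. In both cases a geodesic from $T_v^e(0)$ to $b$ avoids $\infty$. By Lemma \ref{basic}, Theorem \ref{BGIT} and Lemma \ref{arcs}(3),
$$|e|-5\leq d_v(v',T_v^ev')\leq d_v(v',y)+6+200.$$
Hence $|b|\leq2d_v(v',y)+423$. Summing over $\beta$ finishes the proof.
\end{proof}

The second lemma provides the building block of our examples.

\begin{lemma}\label{block}
Let $u\in C(W)$ and $x\in C(S)$. Let $\ell\geq2$ be even and $N\geq214$. There is a geodesic $u=v_0,\dots,v_\ell=u'$ in $C(W)$ such that:
\begin{enumerate}
\item $u'$ is the image of $u$ under a product of Dehn twists along curves of $W$;
\item $d_{v_r}(v_{r-1},v_{r+1})\geq N-5$ for $0<r<\ell$;
\item $d_z(u,u')\leq N+13$ for all $z\in C(W)$;
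\item $d_u(x,u')\leq10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_1$ be any neighbor of $u$, and put $v_{r+1}=T_{v_r}^N(v_{r-1})$. This is a path. It satisfies (1) because $\ell$ is even, and (2) by Lemma \ref{basic}.

Lemma \ref{chain}, applied to subpaths, shows that the $v_r$ are distinct. It also gives $|d_{v_r}(u,u')-N|\leq13$ for $0<r<\ell$. Since $N-13>200$, each $v_r$ lies on every geodesic from $u$ to $u'$, so the path is a geodesic. For $z$ not on this geodesic, Theorem \ref{BGIT} gives $d_z(u,u')\leq200$. This proves (3).

Applying a power of $T_u$ to the whole path preserves (1)--(3). By Lemma \ref{basic}, some power achieves (4).
\end{proof}

\section{Theorem \ref{upper}}

We write $|J|$ for the Lebesgue measure of $J\subset\mathbb{R}$.

\begin{definition}
Let $x,y\in C(S)$. We define intervals for the subsurfaces cut by both curves.
\begin{itemize}
\item For non--annular $Z$, let
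$$J_Z=\Big[\log m_Z(y),\ \log\max\big\{m_Z(y),\max_{a\in\pi_Z(x)}i(a,y)\big\}\Big].$$
\item For an annulus $v$, let $J_v=[\log i(v,y),\ \log i(v,y)+\log d_v(x,y)]$.
\end{itemize}
Let $\Omega_k(W)$ be the union of the $J_Z$ over all $Z\subsetneq W$, annular or not, with $d_Z(x,y)>k$.
\end{definition}

Note that $J_S=[0,\log i(x,y)]$. For $j\geq1$ and $k\geq1$, put
$$e_j=11\cdot500^{j-1},\qquad w_j(k)=k^{j-1}\log k+\sum_{r=1}^jk^{j-r}e_r.$$
Thus $w_1(k)=\log k+e_1$ and $w_j(k)=k\,w_{j-1}(k)+e_j$. The main work is the following lemma.

\begin{lemma}\label{key}
Let $x,y\in C(S)$ cut a non--annular subsurface $W$ of complexity $j$.
\begin{enumerate}
\item There is a family $\F$ of at most $d_W(x,y)$ proper subsurfaces of $W$, each cut by $x$ and $y$, such that
$$\Big|J_W\setminus\bigcup_{Y\in\F}J_Y\Big|\leq e_j\cdot d_W(x,y).$$
Its members are annuli if $j=1$ and are non--annular if $j>1$.
\item $|J_W\setminus\Omega_k(W)|\leq w_j(k)\cdot d_W(x,y)$ for all $k\geq1$.
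\item If $d_Z(x,y)\leq206$ for all $Z\subseteq W$, then $|J_W|\leq5450\cdot500^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $j$, proving the three statements for all pairs of curves at once.

\underline{\textbf{Step 1 (Subdividing $J_W$):}}
If $d_W(x,y)=0$, then $J_W$ is a point by Lemma \ref{arcs}(2), and there is nothing to prove. So assume $d_W(x,y)\geq1$.

Choose $a\in\pi_W(x)$ maximizing $i(a,y)$, and choose any $b\in\pi_W(y)$. Let $a=v_0,\dots,v_\ell=b$ be a geodesic in $C(W)$, taken from Lemma \ref{tight} if $j>1$. Then $\ell\leq d_W(x,y)$. Put $m=m_W(y)$ and
$$t_r=\log\max\{m,i(v_r,y)\}.$$
We have $J_W=[\log m,t_0]$, and $t_\ell\leq\log m+1$ by Lemma \ref{arcs}(1). So, apart from a set of measure at most $1$, the interval $J_W$ is covered by the intervals $[t_r,t_{r-1}]$ with $t_r<t_{r-1}$. To prove (1), it suffices to show that each of these either has length at most $e_j-1$, or satisfies $|[t_r,t_{r-1}]\setminus J_Y|\leq e_j-1$ for some $Y$ as in (1).

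\underline{\textbf{Step 2 (Statement (1) for $j=1$):}}
If $y$ does not cross $v_r$, then $t_{r-1}\leq t_r+1$ by Lemma \ref{farey}. Otherwise, take $Y=v_r$. All of $v_0,\dots,v_{r-1}$ cross $v_r$. By Theorem \ref{BGIT} and Lemma \ref{arcs}(3), the curve $x$ crosses $v_r$ and $d_{v_r}(x,v_{r-1})\leq206$. With $d=\max\{1,d_{v_r}(x,y)\}$, Lemma \ref{farey} gives
$$i(v_{r-1},y)\leq(2d+835)\,i(v_r,y)+2m\leq839\max\{d\cdot i(v_r,y),\,m\}.$$
Hence $t_{r-1}\leq10+\max\{\max J_Y,t_r\}$. Since $\min J_Y\leq t_r$, we get $|[t_r,t_{r-1}]\setminus J_Y|\leq10=e_1-1$.

\underline{\textbf{Step 3 (Statement (1) for $j>1$):}}
Put $c=v_{r-1}$. Since $t_r<t_{r-1}$, the curve $y$ crosses $c$ and $t_{r-1}=\log i(c,y)$. Let $Y$ be the component of $W-v_r$ containing $c$. Then $1\leq\x(Y)\leq j-1$ and $y$ cuts $Y$. As $m_Y(y)\leq m+i(v_r,y)$, we have
\begin{equation}\label{left}
\min J_Y\leq t_r+1.
\end{equation}

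By Lemma \ref{tight} and Lemma \ref{arcs}(3), every $Z\subseteq Y$ which is cut by $c$ is also cut by $x$, and satisfies $d_Z(x,c)\leq206$. In particular $x$ cuts $Y$. Let $\A=\pi_Y(x)$; by \eqref{size}, $|\A|\leq6j$. We draw two conclusions.
\begin{itemize}
\item Statement (3) applies in $Y$ to the pair $(x,c)$. Since $m_Y(c)=1$, it gives $i(a',c)\leq2^{E}$ for all $a'\in\A$, where $E=5450\cdot500^{j-2}$.
\item Letting $Z$ run over the annuli of $Y$, we see that every curve of $Y$ which crosses $c$ also crosses $x$. By Lemma \ref{arcs}(2), it crosses a curve of $\A$.
\end{itemize}
Therefore Lemma \ref{product} applies, and
$$i(c,y)\leq2\cdot6j\,2^{E}\cdot6j\max_{a'\in\A}i(a',y).$$
Hence $t_{r-1}\leq\max J_Y+E+\log(72j^2)$. Together with \eqref{left}, this gives
$$|[t_r,t_{r-1}]\setminus J_Y|\leq E+\log(144j^2)\leq e_j-1,$$
because $e_j-E=50\cdot500^{j-2}\geq\log(288j^2)$.

\underline{\textbf{Step 4 (Statements (2) and (3)):}}
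Let $Y\in\F$. If $d_Y(x,y)>k$, then $J_Y\subset\Omega_k(W)$. Suppose $d_Y(x,y)\leq k$. If $j=1$, then $|J_Y|\leq\log k$. If $j>1$, then $\Omega_k(Y)\subset\Omega_k(W)$, so $|J_Y\setminus\Omega_k(W)|\leq k\,w_{j-1}(k)$ by induction. Adding these contributions to the bound in (1) proves (2).

Under the hypothesis of (3), the set $\Omega_{206}(W)$ is empty. So (2) gives
$$|J_W|\leq206\,w_j(206)\leq206\Big(7.7+11\cdot\frac{500}{294}\Big)500^{j-1}\leq5450\cdot500^{j-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
For $k\geq1000$ we have
$$w_j(k)\leq k^{j-1}\Big(\log k+11\sum_{r\geq0}2^{-r}\Big)=k^{j-1}(\log k+22).$$
Let $t\in\Omega_k(S)$. Among the proper subsurfaces $Z$ with $d_Z(x,y)>k$ and $t\in J_Z$, choose a minimal one. Then either $Z$ is an annulus, or $t\in J_Z\setminus\Omega_k(Z)$. Lemma \ref{key}(2) now gives
$$\log i(x,y)=|J_S|\leq w_{\x(S)}(k)\,d_S(x,y)+\sum_{Z\subsetneq S}w_{\x(Z)}(k)[d_Z(x,y)]_k+\sum_{A\subseteq S}\log[d_A(x,y)]_k.$$
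Finally, $d_S(x,y)\leq k+[d_S(x,y)]_k$.
\end{proof}

\section{Theorem \ref{examples}}

We join $x$ to $y$ by a sequence of pants decompositions, changing one curve at a time by Lemma \ref{block}. The order of the changes is given by a walk on $\{1,\dots,\x\}$, where $\x=\x(S)$. The walk must be long, but must not go back and forth across an interval too often before leaving it.

\subsection{A long walk}

A \emph{walk} is a finite word in the integers whose consecutive letters differ by $1$. Subwords are understood to be consecutive.

\begin{lemma}\label{walk}
Let $\x\geq2$, and let $h,H\geq3$ be odd. There is a walk $\omega$ in $[1,\x]$ of length at least $Hh^{\x-2}$ with the following properties.
\begin{itemize}
\item The walk $\omega$ splits into $H+1$ subwords, each omitting $1$ or $\x$.
\item If $a<b$ and $[a,b]\subsetneq[1,\x]$, then every subword of $\omega$ with letters in $[a,b]$ splits into at most $h+2$ subwords, each omitting $a$ or $b$.
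\end{itemize}
\end{lemma}
\begin{proof}
For $p\leq q$ we define a walk $U_{p,q}$ in $[p,q]$ from $p$ to $q$. We write $\bar U_{p,q}$ for its image under $l\mapsto p+q-l$, which goes from $q$ to $p$. Let $U_{p,p}=(p)$. For $p<q$, let
$$U_{p,q}=U_{p,q-1}\,\bar U_{p+1,q}\,U_{p,q-1}\cdots\bar U_{p+1,q}\,U_{p,q-1}\,(q),$$
with $h$ alternating factors before the final letter. Let $\omega$ be defined like $U_{1,\x}$, but with $H$ factors in the last step of the recursion. The bound on its length is immediate.

For a word, let $\mathrm{alt}_{a,b}$ be the number of maximal constant runs which remain after deleting all letters other than $a$ and $b$. The word splits into $\max\{1,\mathrm{alt}_{a,b}\}$ subwords, each omitting $a$ or $b$. Every factor above contains exactly one of $p$ and $q$. So $\mathrm{alt}_{p,q}(U_{p,q})=h+1$, and $\mathrm{alt}_{1,\x}(\omega)=H+1$.

We show by induction on $q-p$ that a subword $\sigma$ of $U_{p,q}$ with letters in $[a,b]$ has $\mathrm{alt}_{a,b}(\sigma)\leq h+2$. The same then holds for $\bar U_{p,q}$ by symmetry. We may assume that $[a,b]\subsetneq[p,q]$ and that $\sigma$ does not lie in a single factor. Then $\sigma$ passes a junction between factors, and the letter after any junction is $p$ or $q$.

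Suppose this letter is $q$. Then $b=q$ and $a>p$, so $\sigma$ omits $p$. Hence $\sigma$ is a suffix of $U_{p,q-1}$, followed by either the final letter or a prefix of $\bar U_{p+1,q}$. The suffix omits $b$, so it adds at most $1$ to $\mathrm{alt}_{a,b}$. By construction, $\bar U_{p+1,q}$ either equals $\bar U_{a,q}$, or begins with $\bar U_{a,q}$ followed by the letter $a-1$. So the prefix lies in $\bar U_{a,q}$ and adds at most $h+1$. The case of the letter $p$ is the same with the two kinds of factors exchanged.

This argument does not use the number of factors of $U_{p,q}$ itself, so it also applies to $\omega$.
\end{proof}

\subsection{The curves}

\begin{proof}[Proof of Theorem \ref{examples}]
Put $N=k-21$. If $\x=1$, let $\ell$ be the largest even integer with $\ell\leq D$, and let $x,y$ be the ends of a geodesic given by Lemma \ref{block}. The projections are then bounded as required, and Step 4 below, with $L=1$, bounds the intersection number.

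Suppose $\x\geq2$. Let $\ell$ be the largest even integer with $\ell\leq k-16$, and put $h=\ell-1\geq k-18$. Let $H$ be the largest odd integer with $H\leq D-2$. Let $\omega_1,\dots,\omega_L$ be the walk of Lemma \ref{walk}.

\underline{\textbf{Step 1 (Construction):}}
There is a pants decomposition $P_0$, with curves in positions $1,\dots,\x$, such that curves in consecutive positions lie on a common pair of pants. To see this, build $S_{g,n}$ by gluing the following pieces in a row:
\begin{itemize}
\item if $n\geq2$, take $g$ copies of $S_{1,2}$ and $n-2$ pairs of pants;
\item if $n=1$, take one $S_{1,1}$ followed by $g-1$ copies of $S_{1,2}$;
\item if $n=0$, take $g-2$ copies of $S_{1,2}$ between two copies of $S_{1,1}$.
\end{itemize}
Cut each $S_{1,1}$ along one curve, and each $S_{1,2}$ along two curves which together separate its boundary components. List these curves and the gluing curves from left to right.

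Let $x$ be the curve of $P_0$ in position $\omega_1$. Given $P_{t-1}$, let $u_t$ be its curve in position $\omega_t$. Let $X_t$ be the component of $S-(P_{t-1}\setminus\{u_t\})$ containing $u_t$; it has complexity $1$. Apply Lemma \ref{block} to $X_t$, $u_t$ and $x$ to get a geodesic from $u_t$ to a curve $u_t'$. Replace $u_t$ by $u_t'$ to get $P_t$. Finally, let $y=u_L'$.

By Lemma \ref{block}(1), curves of $P_t$ in consecutive positions still lie on a common pair of pants. Therefore
$$u_{t+1}\in\p X_t\quad\text{and}\quad u_t'\in\p X_{t+1},$$
and $X_t$ overlaps $X_{t+1}$. Moreover $\p X_{t-1}\subset P_{t-1}$ and $\p X_{t+1}\subset P_t$ project in $X_t$ to $u_t$ and $u_t'$, which are at distance $\ell$. By Lemma \ref{chain}, the curves $x$ and $y$ cut $X_t$, and
\begin{equation}\label{ends}
d_{X_t}(x,u_t)\leq4,\qquad d_{X_t}(u_t',y)\leq4.
\end{equation}

\underline{\textbf{Step 2 (Annuli contained in some $X_t$):}}
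Let $z\in C(X_t)$. We claim that if $z\neq u_t$, then $x$ crosses $z$ and $d_z(x,u_t)\leq4$. This is clear for $t=1$. For $t>1$, the curve $z$ crosses $u_t\in\p X_{t-1}$, so it overlaps $X_{t-1}$. It is disjoint from $u_{t-1}'$, so $d_{X_{t-1}}(x,z)\geq\ell-7$ by \eqref{ends}. Theorem \ref{BI} proves the claim. Symmetrically, if $z\neq u_t'$, then $y$ crosses $z$ and $d_z(u_t',y)\leq4$.

If $z\neq u_t,u_t'$, then $d_z(x,y)\leq N+21=k$ by Lemma \ref{block}(3). If $z=u_t$, then $d_z(x,y)\leq14$ by Lemma \ref{block}(4). If $z=u_t'$, then either $z=u_{t'}$ for some $t'>t$, or $z\in P_L$ and $y$ does not cross $z$. In all cases $d_z(x,y)\leq k$.

\underline{\textbf{Step 3 (The other subsurfaces):}}
Let $s<s'$, and let $[a,b]$ be the set of letters in $\omega_{s+1},\dots,\omega_{s'}$. The curves of $P_s$ in positions outside $[a,b]$ belong to each of $P_s,\dots,P_{s'}$. Their complement has exactly one component $W$ which is not a pair of pants, and $\x(W)=b-a+1$.

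If $a=b$, then $s'=s+1$ and $d_W(P_s,P_{s'})=\ell$. Suppose $a<b$, and that the subword splits into $f$ pieces, each omitting $a$ or $b$. During each piece some curve of $W$ stays in the pants decomposition. The curves for consecutive pieces lie in a common pants decomposition. Thus $d_W(P_s,P_{s'})\leq f+1$. By Lemma \ref{walk}, we obtain $d_S(x,y)\leq H+2\leq D$, and
\begin{equation}\label{run}
d_W(P_s,P_{s'})\leq\ell+2\quad\text{whenever }W\neq S.
\end{equation}

Now let $Z\subsetneq S$ be cut by $x$ and $y$, and assume it is not covered by Step 2. Among the indices $s$ for which $P_s$ cuts $Z$, call $s$ \emph{early} if $d_Z(x,P_s)\leq7$, and \emph{late} if $d_Z(P_s,y)\leq7$. The index $0$ is early and the index $L$ is late.

Suppose $X_t$ overlaps $Z$. By \eqref{ends} we have $d_{X_t}(x,y)\geq\ell-8\geq20$, so $d_{X_t}(x,\p Z)\geq10$ or $d_{X_t}(\p Z,y)\geq10$. Since $\p X_t\subset P_{t-1}\cap P_t$, Theorem \ref{BI} and Lemma \ref{basic} show that $t$ is early or $t-1$ is late.

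Let $s$ be the last early index, and let $s'$ be the first late index with $s'\geq s$. Then no $X_t$ with $s<t\leq s'$ overlaps $Z$, and
$$d_Z(x,y)\leq14+d_Z(P_s,P_{s'}).$$
If a curve of $P_s\cap P_{s'}$ cuts $Z$, this is at most $20$. Otherwise $s<s'$ and $Z\subseteq W$, with $[a,b]$ and $W$ as above. We show that $Z=W$.

Each curve of $P_s$ with position in $[a,b]$ equals $u_t$ for some $s<t\leq s'$, and one of these curves cuts $Z$. The corresponding $X_t$ is not disjoint from $Z$, does not overlap $Z$, and does not properly contain $Z$. So $X_t\subseteq Z$. Since consecutive $X_t$ overlap, the same reasoning gives $X_t\subseteq Z$ for all $s<t\leq s'$. Hence $C(Z)$ contains $b-a+1=\x(W)$ disjoint curves, and $Z=W$. By \eqref{run}, $d_Z(x,y)\leq\ell+16\leq k$.

\underline{\textbf{Step 4 (The intersection number):}}
List the interior vertices of the $L$ geodesics in order as $c_1,\dots,c_Q$, where $Q=L(\ell-1)$. Put $c_0=x$ and $c_{Q+1}=y$.

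Let $c$ be the last interior vertex in $X_t$, and let $c'$ be the first one in $X_{t+1}$. The curve $c'$ crosses $u_{t+1}\in\p X_t$ and is disjoint from $u_t'$. So it meets $X_t$ in arcs of slope $u_t'$. Therefore $c'$ crosses $c$, and $d_c(c',u_t')\leq1$. Symmetrically, $d_{c'}(c,u_{t+1})\leq1$.

With Lemma \ref{block}(2), we get $d_{c_r}(c_{r-1},c_{r+1})\geq N-7$ for $1\leq r\leq Q$. By Lemma \ref{chain}, $d_{c_r}(c_{r-1},y)\geq N-11$. By Lemma \ref{twist},
$$i(c_{r-1},y)\geq(N-16)\cdot i(c_r,y)\geq\frac k2\cdot i(c_r,y).$$
Since $i(c_Q,y)\geq1$, we conclude that $\log i(x,y)\geq Q(\log k-1)$. If $\x=1$, then $Q\geq D-2$. If $\x\geq2$, then $Q\geq Hh^{\x-1}\geq(D-3)(k-18)^{\x-1}$.
\end{proof}

\subsection{The individual coefficients}\label{coefficients}

Let $Z$ be non--annular and $x,y\in C(Z)$. A subsurface $Y\not\subseteq Z$ which is cut by $x$ and $y$ is also cut by $\p Z$, so $d_Y(x,y)\leq6$. If $x,y$ come from Theorem \ref{examples} applied to $Z$, then only $Z$ can contribute to $\Sigma_k(x,y)$, and it contributes at most $D$. Letting $D\to\infty$ shows that the coefficient of $[d_Z(x,y)]_k$ in Theorem \ref{upper} cannot be less than $(k-18)^{\x(Z)-1}(\log k-1)$, whatever the additive constant.

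Similarly, let $x$ and $v$ be adjacent in a subsurface of complexity $1$, and put $y=T_v^Nx$ with $N\to\infty$. By Theorem \ref{BGIT}, only $v$ contributes to $\Sigma_k(x,y)$. We have $d_v(x,y)\leq N+5$ and $i(x,y)\geq N$. So the coefficient $1$ of the annular terms cannot be lowered.

\section{Theorem \ref{lower}}

Fix $x,y\in C(S)$. If $i(x,y)=0$, then all projection distances are at most $3$, so we assume $i(x,y)\geq1$. We abbreviate $d_Z=d_Z(x,y)$ and $\x=\x(S)$. We also fix a number $\Delta\geq9$, which will be $9$ or $206$.

\begin{definition}
A curve $c$ is \emph{short at time $t$} if $i(c,y)\leq2^t$. A subsurface $Z$ cut by $x$ and $y$ is \emph{active at time $t\geq0$} if, at time $t$,
\begin{itemize}
\item every curve of $\p Z$ is short, and
\item every short curve $c$ which cuts $Z$ has $d_Z(x,c)>\Delta$.
\end{itemize}
Let $I_Z$ be the set of times at which $Z$ is active.
\end{definition}

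The first condition holds from some time $\sigma_Z\geq0$ on, and the second fails from some time $\tau_Z$ on. So $I_Z=[\sigma_Z,\tau_Z)$. Taking $c=x$ shows that $I_Z\subset[0,\log i(x,y))$.

\begin{lemma}\label{few}
Subsurfaces which are active at the same time do not overlap. Hence at any time at most $\x$ annuli, and at most $\x$ non--annular subsurfaces, are active.
\end{lemma}
\begin{proof}
If $Y$ and $Z$ overlap, then $d_Y(x,\p Z)\leq9$ or $d_Z(x,\p Y)\leq9$ by Theorem \ref{BI}. So they are not both active. In particular, the active annuli form a multicurve.

Consider a family of non--annular subsurfaces of $W$, no two of which overlap. Its maximal proper members are disjoint, and their complexities add up to at most $\x(W)-1$. By induction, the family has at most $\x(W)$ members.
\end{proof}

For non--annular $Z$, we measure progress in $C(Z)$ by the non--increasing function
$$\rho_Z(t)=\min\Big(\{d_Z-10\}\cup\{d_Z(x,c):c\in C(Z)\text{ is short at time }t\}\Big).$$

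\begin{lemma}\label{progress}
Suppose $d_Z>\Delta+16$. If $Z$ is an annulus, then $|I_Z|\geq\log(d_Z-\Delta-5)$. If $Z$ is non--annular, then:
\begin{enumerate}
\item $\rho_Z(t-1)\leq\rho_Z(t)+\min\{2,\x(Z)\}$ for all $t\in\mathbb{R}$;
\item $\rho_Z(\sigma_Z)-\rho_Z(\tau_Z)\geq d_Z-\Delta-14$, and $|I_Z|\geq(d_Z-\Delta-16)/2$;
\item if $\Delta=206$ and some $Y\subsetneq Z$ is active throughout $[t,t')$, then $\rho_Z(t)-\rho_Z(t')\leq6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be an annulus with core $v$, so that $\sigma_Z=\log i(v,y)$. If $c$ crosses $v$ and $d_v(x,c)\leq\Delta$, then $i(c,y)\geq(d_Z-\Delta-5)\,i(v,y)$ by Lemma \ref{twist}. This proves the first claim.

Let $Z$ be non--annular. Suppose $c\in C(Z)$ satisfies $d_Z(x,c)<d_Z-10$. Then $c$ meets every component of $y\cap Z$ at least three times. Indeed, otherwise $i(b,c)\leq4$ for some $b\in\pi_Z(y)$ by Lemma \ref{arcs}(1), and then $d_Z(c,y)\leq9$ by Lemmas \ref{hempel} and \ref{basic}. Now Lemma \ref{surgery} gives (1).

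Such a curve $c$ also satisfies $i(c,y)\geq3m_Z(y)>2m_Z(y)\geq2^{\sigma_Z}$. So $\rho_Z(\sigma_Z)=d_Z-10$. Put $\tau=\max\{\sigma_Z,\tau_Z\}$. At time $\tau$, the curves of $\p Z$ are short, and so is some curve $c$ which cuts $Z$ and has $d_Z(x,c)\leq\Delta$. By Lemma \ref{arcs}(1), the curves of $\pi_Z(c)$ are short at time $\tau+2$. Hence $\rho_Z(\tau+2)\leq\Delta$, and $\rho_Z(\tau)\leq\Delta+4$ by (1). This forces $\tau=\tau_Z>\sigma_Z$ and proves the first inequality of (2). The second follows, because (1) bounds the drop of $\rho_Z$ over $I_Z$ by $2(|I_Z|+1)$.

For (3), choose $v\in\p Y\cap C(Z)$. It is short at time $t$, so $\rho_Z(t)\leq d_Z(x,v)$. Put $t''=\max\{t,t'-1\}$. Let $c\in C(Z)$ be short at time $t''$, and let $a\in\pi_Z(x)$. If every vertex of a geodesic from $a$ to $c$ in $C(Z)$ cut $Y$, then Theorem \ref{BGIT} and Lemma \ref{arcs}(3) would give $d_Y(x,c)\leq206$. This is impossible, as $Y$ is active at time $t''$. So some vertex misses $Y$, and it is equal or adjacent to $v$. Therefore
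$$d_Z(x,v)\leq3+d_Z(a,c)+1\leq d_Z(x,c)+4.$$
It follows that $\rho_Z(t)\leq\rho_Z(t'')+4\leq\rho_Z(t')+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\B$ be any finite set of subsurfaces with $d_Z>k$. It is enough to bound the contribution $\Sigma$ of $\B$ to $\Sigma_k(x,y)$. Put $T=\log i(x,y)$. By Lemma \ref{few}, the sum of $|I_Z|$ over the annuli in $\B$ is at most $\x T$. The same holds for the sum over the non--annular members.

\underline{\textbf{First statement}}:
Take $\Delta=9$. Since $d_Z\geq29$, Lemma \ref{progress} gives $\log d_Z\leq1.5\,|I_Z|$ for annuli, and $d_Z\leq14.5\,|I_Z|$ for the other members. Hence $\Sigma\leq16\,\x T$.

\underline{\textbf{Second statement}}:
Take $\Delta=206$. Suppose $\B$ has $n_1$ annular and $n_2$ non--annular members. Since $d_Z>k\geq1000$, Lemma \ref{progress} gives $|I_Z|\geq\log d_Z-1$ for annuli, and $|I_Z|\geq k/3$ for the other members. Thus
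\begin{equation}\label{count}
n_1\leq\frac{\x T}{\log k-1},\qquad n_2\leq\frac{3\x T}{k}.
\end{equation}

If $Z\in\B$ is active at time $t$, call its \emph{children} the maximal active members of $\B$ properly contained in $Z$. Let $I_Z^\circ\subset I_Z$ be the set of times at which $Z$ has no children. At any time the active members without children are pairwise disjoint. So their complexities add up to at most $\x$, if each annulus is counted as $1$. Integrating over time,
\begin{equation}\label{integral}
\sum_{A\in\B}|I_A|+\sum_{Z\in\B}\x(Z)\,|I_Z^\circ|\leq\x T.
\end{equation}

For non--annular $Z\in\B$, cut $I_Z$ into $p_Z$ maximal half--open intervals on which the set of children is constant. On such an interval with children, $\rho_Z$ drops by at most $6$, by Lemma \ref{progress}(3). On one of length $\lambda$ without children, it drops by at most $\x(Z)\lambda+2$, by Lemma \ref{progress}(1). With Lemma \ref{progress}(2), we obtain
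\begin{equation}\label{pieces}
d_Z\leq\x(Z)\,|I_Z^\circ|+6p_Z+220.
\end{equation}

It remains to count the intervals. Whenever the family of active members changes, first perform the removals one at a time, and then the additions one at a time. At every stage no two members overlap, so the members properly containing a given $Y$ are nested. Adding or removing $Y$ therefore changes the children of at most one other member, namely the smallest one containing $Y$. Each member is added once and removed once. Hence $\sum_Zp_Z\leq n_2+2(n_1+n_2)$.

Combining this with \eqref{count}, \eqref{integral}, \eqref{pieces} and $\log d_A\leq|I_A|+1$, we get
$$\Sigma\leq\x T+13n_1+238n_2\leq\Big(1+\frac{13}{\log k-1}+\frac{714}{k}\Big)\x T\leq\Big(1+\frac{22}{\log k}\Big)\x T.$$

\underline{\textbf{Sharpness}}:
Let $P$ be a pants decomposition, let $x$ cross all of its curves, and let $\phi$ be the product of the Dehn twists along them. For $v\in P$, choose a curve $c$ which crosses $v$ and no other curve of $P$. Then $\phi^Nc=T_v^Nc$, so $d_v(\phi^Nx,T_v^Nc)=d_v(x,c)$. By Lemma \ref{basic}, $d_v(x,\phi^Nx)\geq N-O(1)$. As $N\to\infty$ we therefore have $\Sigma_k(x,\phi^Nx)\geq\x\log N-O(1)$, while $i(x,\phi^Nx)=O(N)$. So the multiplicative constant is at least $\x$.
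\end{proof}

\end{document}
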